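\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.3in,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\di}{div}

\begin{document}
\title{A Pleijel theorem for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Courant's theorem holds for the fractional Laplacian when nodal domains are counted for the harmonic extension of an eigenfunction. We prove the corresponding Pleijel theorem for every order $s\in(0,1)$ and every dimension $d\ge2$, with a constant below the classical one and independent of $s$. This includes a range of $s$ in which the fractional Faber--Krahn inequality gives a constant greater than one. We also treat confining potentials and a large class of complete Bernstein functions of the Laplacian. For $d\ge3$, the indices of Courant-sharp eigenvalues are bounded uniformly over this class.
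\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge2$ and $0<s<1$. Let $\Omega\subset\R^d$ be a nonempty open set of finite measure, and let $V\in L^{d/2s}(\Omega)$ be real-valued. We study the eigenvalue problem
\begin{equation}\label{problem}
\begin{cases}
(-\Delta)^su+Vu=\lambda u&\text{in }\Omega,\\
u=0&\text{in }\R^d\setminus\Omega,
\end{cases}
\end{equation}
whose form domain consists of the functions in $H^s(\R^d)$ vanishing almost everywhere outside $\Omega$. The spectrum is discrete, and we list it with multiplicity as $\lambda_1\le\lambda_2\le\cdots$. A real eigenfunction $u$ has a Caffarelli--Silvestre extension \cite{CS07}, which is the finite energy solution of
\[
\di(y^{1-2s}\nabla U)=0\quad\text{in }\R^{d+1}_+=\R^d\times(0,\infty),\qquad U(\cdot,0)=u.
\]
The connected components of $\{U\ne0\}$ in $\R^{d+1}_+$ are the \emph{nodal domains} of $U$. We write $N_k$ for the supremum of their number over all eigenfunctions with eigenvalue $\lambda_k$.

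This is the nodal count for which Courant's bound $N_k\le k$ survives. The bound was proved by Ba\~nuelos and Kulczycki \cite{BK04} for $s=1/2$, by Frank and Lenzmann \cite{FL13} and Frank, Lenzmann and Silvestre \cite{FLS16} for fractional Schr\"odinger operators, and by Kwa\'snicki and Mucha \cite{KM18} for more general nonlocal operators. Frank \cite{Fra12} raised the problem of nodal bounds for fractional Schr\"odinger operators. According to the recent preprint \cite{Abs26}, the nodal domains of $u$ itself admit no uniform bound of Courant type, and we do not consider them here.

For the Dirichlet Laplacian, equality in Courant's theorem occurs only finitely often. More precisely, Pleijel \cite{Pl56} in the plane, and B\'erard and Meyer \cite{BM82} in every dimension, showed that the upper limit of the nodal count divided by the index is at most
\[
\gamma(d)=\frac{(2\pi)^d}{\omega_d^2\,j_{(d-2)/2}^d}<1 .
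\]
Here $\omega_d$ is the volume of the unit ball and $j_\nu$ is the first positive zero of $J_\nu$. Bourgain \cite{Bou15}, Steinerberger \cite{St14} and Donnelly \cite{Don14} lowered this constant slightly. Versions of the theorem are known for Neumann and Robin conditions \cite{Pol09,Len19,HS24} and for some degenerate elliptic operators \cite{FH26}.

All of these results compare a Faber--Krahn constant with a Weyl constant. For \eqref{problem} that comparison gives the bound
\begin{equation}\label{naive}
\frac{(2\pi)^d}{\omega_d^2\,\Lambda_s^{d/2s}},
\end{equation}
where $\Lambda_s$ is the first eigenvalue of $(-\Delta)^s$ on the unit ball. This number is less than one exactly when the ball satisfies the strict form of P\'olya's inequality for the first eigenvalue. Kwa\'snicki, Laugesen and Siudeja \cite{KLS19} showed that P\'olya's inequality fails for the first eigenvalue when $d=2$ and $s<0.492$. In that range \eqref{naive} exceeds one, so Pleijel's argument does not even recover Courant's bound.

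We show that the theorem is nevertheless true for every $s$, with a constant better than $\gamma(d)$.

\begin{theorem}\label{main}
For every $d\ge2$ there is $\epsilon(d)>0$ such that, for all $s$, $\Omega$ and $V$ as above,
\begin{equation}\label{bound}
\limsup_{k\to\infty}\frac{N_k}{k}\le\gamma(d)-\epsilon(d).
\end{equation}
In particular, $N_k=k$ for only finitely many $k$.
\end{theorem}

\begin{remark}
No regularity of $\partial\Omega$ and no sign of $V$ is assumed. The same bound holds on $\R^d$ for confining potentials that are asymptotically homogeneous; see Theorem~\ref{confining}.
\end{remark}

The bound \eqref{naive} uses only that the nodal domains have disjoint traces on $\{y=0\}$. We use that they are disjoint at every height. We apply the classical Faber--Krahn inequality on each horizontal slice, in the spirit of Carleman's method \cite{Car33}. The slices may change with the height, and different nodal domains may take turns at being large. The main point is that, by a convexity argument, they gain nothing on average from doing so.

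The second part of the paper concerns more general operators. Call a continuous function $a\colon(0,\infty)\to(0,\infty)$ a \emph{weight} if $a$ and $1/a$ are integrable near zero. For $\mu>0$ put
\begin{equation}\label{psi}
\psi(\mu)=\min\Big\{\int_0^\infty a\,(m'^2+\mu m^2)\,dy:\ m(0)=1\Big\}.
\end{equation}
Then $\psi$ is a complete Bernstein function, and $\psi(-\Delta)$ is the Dirichlet-to-Neumann operator of the equation $\di(a(y)\nabla U)=0$; see \cite{KM18}. Examples include $\mu^s$ and $(1+\mu)^s-1$. Replace $(-\Delta)^s+V$ in \eqref{problem} by $\psi(-\Delta)$, and let $N_k^a$ be the nodal count of the corresponding extensions.

\begin{theorem}\label{general}
Let $\Omega\subset\R^d$ be a nonempty bounded open set with $|\partial\Omega|=0$.
\begin{itemize}
\item[(i)] If $d\ge2$, then $\limsup_{k\to\infty}N_k^a/k\le\gamma(d)$ for every weight $a$.
\item[(ii)] If $d\ge3$, then $\limsup_{k\to\infty}\sup_aN_k^a/k\le\gamma(d)$, where the supremum is over all weights.
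\end{itemize}
\end{theorem}

Thus, for $d\ge3$, there is an index depending only on $\Omega$ beyond which none of these operators attains Courant's bound. No regular variation of $\psi$ is required, and the proof does not use a Weyl law for $\psi(-\Delta)$. Our proof of (ii) relies on a Sobolev inequality that fails in the plane, which leaves the following question.

\begin{question}
Does part {\rm(ii)} of Theorem~\ref{general} hold for $d=2$?
\end{question}

\section{Proof of Theorem \ref{main}}

The proof has two parts. We first bound the number of disjointly supported functions of low energy in a cylinder over a large cube. This is where the slices enter. We then reduce the nodal count to this model case.

Two ideas come from earlier work. The gain $\epsilon(d)$ is obtained by combining the quantitative Faber--Krahn inequality with a bound on sphere packings, as in \cite{Bou15,St14,Don14}. The reduction follows L\'ena \cite{Len19} in separating the bulk domains from a small exceptional family. As in Hassannezhad and Sher \cite{HS24}, the packing argument is applied to the bulk domains only.

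Throughout, $\|\cdot\|$ is the norm of $L^2(\R^d)$ and $\mu_k(G)$ is the $k$th eigenvalue of the Dirichlet Laplacian on $G$. We set
\[
r_0=j_{(d-2)/2},\qquad \rho=\frac1{\omega_dr_0^d},\qquad\text{so that}\qquad\gamma(d)=\frac{(2\pi)^d\rho}{\omega_d}.
\]
The Faber--Krahn inequality reads $\mu_1(D)\ge(\rho|D|)^{-2/d}$. We will use that a continuous $v\in H^1(\R^d)$ with bounded support belongs to $H^1_0(\{v\ne0\})$.

We begin with three facts that hold for every weight $a$ and will be needed again in Section~\ref{sec:general}. Write
\[
t(y)=\int_0^y\frac1a,\qquad \E_T(U)=\int_0^T\!\!\int_{\R^d}a(y)|\nabla U|^2\,dx\,dy,\qquad\E=\E_\infty .
\]
Let $\HH$ be the space of real $U\in H^1_{\rm loc}(\R^{d+1}_+)$ with $\E(U)<\infty$ and $U\in L^2(\R^d\times I)$ for every compact $I\subset(0,\infty)$. For such $U$, the map $y\mapsto U(\cdot,y)\in L^2(\R^d)$ is locally absolutely continuous on $[0,\infty)$. Its value $f$ at zero is the trace of $U$, and for every measurable $B\subset\R^d$,
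\begin{equation}\label{trace}
\|U(\cdot,y)-f\|_{L^2(B)}^2\le t(y)\int_0^y a\,\|\partial_yU\|_{L^2(B)}^2 .
\end{equation}

Let $\varphi=\varphi_\mu$ be the minimiser in \eqref{psi}. It solves $(a\varphi')'=\mu a\varphi$, and
\begin{equation}\label{EL}
\int_0^Ta\,(\varphi'g'+\mu\varphi g)=\psi(\mu)g(0)+(a\varphi')(T)\,g(T)
\end{equation}
whenever $\int_0^Ta(g'^2+g^2)<\infty$. For $T=\infty$ the last term is absent. Taking $g=\varphi$ gives
\begin{equation}\label{tail}
G(y):=\int_y^\infty a\,(\varphi'^2+\mu\varphi^2)=-(a\varphi\varphi')(y).
\end{equation}
Uniqueness for the differential equation shows that $G>0$. Hence $0<\varphi\le1$ and $\varphi'<0$. It is clear from \eqref{psi} that $\psi$ is strictly increasing. It is also unbounded: otherwise the functions $\varphi_\mu$ would be equicontinuous at zero, while $\int a\varphi_\mu^2\to0$ as $\mu\to\infty$.

Put $\q(f)=\int\psi(|\xi|^2)|\hat f(\xi)|^2d\xi$. By Plancherel's theorem in $x$, we have $\E(U)\ge\q(f)$ for every $U\in\HH$ with trace $f$. Equality holds for the extension of $f$, given by $\hat U(\xi,y)=\hat f(\xi)\varphi_{|\xi|^2}(y)$. This extension is continuous in $\R^{d+1}_+$. By \eqref{EL} it satisfies $\E(U,F)=\q(f,g)$ for every $F\in\HH$ with trace $g$.

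We call a finite family $U_1,\dots,U_n\in\HH$ \emph{separated} if its members are nonzero and continuous in $\R^{d+1}_+$, and $U_iU_j=0$ for $i\ne j$. Their traces are always denoted by $f_j$. Note that $f_if_j=0$ for $i\ne j$, and that $\E(U_j)>0$.

\begin{proposition}\label{parts}
Let $u$ be an eigenfunction with eigenvalue $\lambda$ and extension $U$, and let $D_1,\dots,D_n$ be distinct nodal domains of $U$. Then the functions $U_j=U\one_{D_j}$ form a separated family, each $f_j$ vanishes outside $\Omega$, and
\[
\E(U_j)=\int_\Omega(\lambda-V)f_j^2 .
\]
\end{proposition}

\begin{proof}
The function $U_j$ is continuous and belongs to $H^1_{\rm loc}$, with $\nabla U_j=\one_{D_j}\nabla U$. So $U_j\in\HH$. Letting $y\to0$ in $|U_j|\le|U|$ and $UU_j=U_j^2$ gives $|f_j|\le|u|$ and $uf_j=f_j^2$. Since also $\q(f_j)<\infty$, the function $f_j$ is in the form domain. Therefore
\[
\E(U_j)=\E(U,U_j)=\q(u,f_j)=\int_\Omega(\lambda-V)uf_j=\int_\Omega(\lambda-V)f_j^2 .\qedhere
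\]
\end{proof}

The next statement is the well-known comparison with the Dirichlet Laplacian; see \cite{CS05}.

\begin{proposition}\label{compare}
Let $e_1,\dots,e_k$ be orthonormal Dirichlet eigenfunctions of an open set of finite measure, extended by zero, with eigenvalues $\sigma_1,\dots,\sigma_k$. Then $\q(\sum c_ie_i)\le\sum c_i^2\psi(\sigma_i)$.
\end{proposition}

\begin{proof}
The function $\sum c_ie_i(x)\varphi_{\sigma_i}(y)$ belongs to $\HH$. Its trace is $\sum c_ie_i$ and its energy is $\sum c_i^2\psi(\sigma_i)$.
\end{proof}

The third fact linearises the vertical energy around $\varphi$.

\begin{lemma}\label{linear}
Let $T<\infty$, and let $m\ge0$ be absolutely continuous on $[0,T]$, with $m(0)=1$ and $\int_0^Tam'^2<\infty$. Put $w=m-\varphi_\mu$. Then
\[
\int_0^Tam'^2\ge\psi(\mu)-2|a\varphi_\mu'|(T)\,m(T)+\mu\int_0^Ta\,(\varphi_\mu^2-2\varphi_\mu m)+\int_0^Taw'^2 .
\]
If $\int_0^\infty a(m'^2+m^2)<\infty$, the same holds for $T=\infty$ without the second term on the right.
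\end{lemma}

\begin{proof}
We have $m'^2=\varphi'(2m-\varphi)'+w'^2$. Apply \eqref{EL} with $g=2m-\varphi$, and use $\varphi'<0<\varphi$ in the boundary term.
\end{proof}

For the rest of this section we take
\[
a(y)=2^{2s-1}\frac{\Gamma(s)}{\Gamma(1-s)}\,y^{1-2s},\qquad\varphi(y)=\varphi_1(y)=\frac{2^{1-s}}{\Gamma(s)}\,y^sK_s(y),
\]
where $K_s$ is the modified Bessel function. Then $\psi(\mu)=\mu^s$ and $\q(f)=\|(-\Delta)^{s/2}f\|^2$. We will use the formula
\[
\int_0^\infty y^{b-1}K_s(y)^2dy=\frac{2^{b-3}}{\Gamma(b)}\,\Gamma\Big(\frac b2+s\Big)\Gamma\Big(\frac b2\Big)^2\Gamma\Big(\frac b2-s\Big)
\]
\cite[6.576.4]{GR} with $b=2$ and $b=4$. It shows that $d\nu=s^{-1}a\varphi^2dy$ is a probability measure on $(0,\infty)$ with $\int y^2d\nu=\frac23(1-s^2)$. Hence
\begin{equation}\label{mass}
\nu((0,2))\ge\tfrac56\qquad\text{for every }s\in(0,1).
\end{equation}

We can now state the estimate for the model case.

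\begin{proposition}\label{cylinder}
There is $\delta=\delta(d)>0$, and for each $s$ there is $L=L(d,s)$, with the following property. Let $Q$ be an open cube of side at least $L$, and let $L\le T<\infty$. Suppose that $U_1,\dots,U_n$ is a separated family vanishing outside $Q\times(0,\infty)$, with $f_j\ne0$ and $\E_T(U_j)\le\|f_j\|^2$ for all $j$. Then
\[
n\le\frac{\rho|Q|}{1+\delta}.
\]
\end{proposition}

The proof needs three lemmas. The first is the packing argument of \cite{Bou15,St14,Don14}, in the form that we use.

\begin{lemma}\label{packing}
There are $\eta_0>0$, $\theta<1$ and $L_0$, depending only on $d$, such that a cube $Q$ of side at least $L_0$ contains at most $\theta\rho|Q|$ disjoint nonempty open sets $D$ with
\[
\mu_1(D)\le1+\eta_0\qquad\text{and}\qquad\rho|D|\le1+\eta_0 .
\]
\end{lemma}

\begin{proof}
The quantitative Faber--Krahn inequality \cite{BDV15} states that
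\[
(\rho|D|)^{2/d}\mu_1(D)\ge1+c(d)\,\mathcal A(D)^2,
\]
where $\mathcal A(D)$ is the infimum of $|D\triangle B|/|D|$ over balls $B$ with $|B|=|D|$. So each of our sets has a ball $B_D$ of radius $r_0(1+O(\eta_0))$ with $|D\triangle B_D|=O(\sqrt{\eta_0})$. If $D$ and $D'$ are disjoint, then
\[
|B_D\cap B_{D'}|\le|B_D\setminus D|+|B_{D'}\setminus D'|=O(\sqrt{\eta_0}).
\]
Fix $\alpha\in(0,1)$. If $\eta_0$ is small enough, it follows that the concentric balls of radius $(1-\alpha)r_0$ are disjoint. Each $B_D$ meets $Q$, so these balls lie in a cube of side $\ell+6r_0$, where $\ell$ is the side of $Q$. Repeating that cube periodically gives a packing of $\R^d$ by equal balls. Thus the number of sets is at most
\[
\Delta_d\,(1-\alpha)^{-d}\rho\,(\ell+6r_0)^d,
\]
where $\Delta_d$ is the optimal packing density. Since $\Delta_d<1$ for $d\ge2$ \cite{Rog58}, it remains to choose $\alpha$ small and $L_0$ large.
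\end{proof}

The second lemma is the inequality that we apply on each slice.

\begin{lemma}\label{slice}
There are $\eta,\beta,\delta_0\in(0,\frac12)$, depending only on $d$, with the following property. Let $Q$ be an open cube of side at least $L_0$, let $0<\delta\le\delta_0$, and let $(1+\delta)n\ge\rho|Q|$. Let $v_1,\dots,v_n\in H^1(\R^d)$ be continuous functions vanishing outside $Q$, with $v_iv_j=0$ for $i\ne j$. Put $z_j=\|v_j\|$. Then, for every $\tau\in[0,\eta^2]$,
\[
\sum_{j=1}^n\big(1-2z_j+\|\nabla v_j\|^2\big)+\tau\,\#\{j:z_j\le1-\eta\}\ge(\tau\beta-\delta)\,n .
\]
\end{lemma}

\begin{proof}
Choose the constants so small that $d\eta<1$, $(1-2\eta)^{-1}\le1+\eta_0$, and
\begin{equation}\label{choice}
1-\beta-\frac{\delta_0+d\eta+\beta}{\eta_0}>\theta(1+\delta_0).
\end{equation}
Let $D_j=\{v_j\ne0\}$ and $x_j=\rho|D_j|$, so that $\sum x_j\le(1+\delta)n$. Define
\[
g_j=1-2z_j+\|\nabla v_j\|^2+\tfrac2d(x_j-1).
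\]
If $v_j=0$, then $g_j=1-\frac2d\ge0$. Otherwise, put $\ell_j=\|\nabla v_j\|^2/z_j^2\ge\mu_1(D_j)$. Then
\begin{equation}\label{three}
g_j=\ell_j\big(z_j-\ell_j^{-1}\big)^2+\big(x_j^{2/d}-\ell_j^{-1}\big)+\big(1+\tfrac2d(x_j-1)-x_j^{2/d}\big).
\end{equation}
The second term is non-negative by the Faber--Krahn inequality. The third is non-negative because $x^{2/d}$ is concave for $d\ge2$. So $g_j\ge0$ in all cases, and
\[
\sum_j\big(1-2z_j+\|\nabla v_j\|^2\big)\ge\sum_jg_j-\delta n .
\]
It is therefore enough to prove that the set $J=\{j:g_j<\eta^2,\ z_j>1-\eta\}$ has at most $(1-\beta)n$ elements.

Let $j\in J$. If $\ell_j\ge1$, then \eqref{three} gives $|z_j-\ell_j^{-1}|<\eta$. In either case $\ell_j^{-1}\ge1-2\eta$. Hence
\[
\mu_1(D_j)\le1+\eta_0\qquad\text{and}\qquad x_j\ge(1-2\eta)^{d/2}\ge1-d\eta .
\]
Suppose that $\#J>(1-\beta)n$, and let $J'=\{j\in J:x_j>1+\eta_0\}$. Then
\[
(1+\delta)n\ge\sum_{j\in J}x_j\ge(1-d\eta-\beta)n+\eta_0\,\#J' .
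\]
By \eqref{choice} it follows that $\#(J\setminus J')>\theta(1+\delta_0)n\ge\theta\rho|Q|$. This contradicts Lemma~\ref{packing}.
\end{proof}

The third lemma shows that it costs vertical energy to fall below $\varphi$. The constant does not depend on $s$, and this is why $\epsilon(d)$ does not.

\begin{lemma}\label{hardy}
Let $0<\eta<1$, $Y=2+\log(2/\eta)$ and $\tau=\eta^2/(16Y^2)$. Let $T\ge Y$, and let $m$ and $w=m-\varphi$ be as in Lemma~\ref{linear}. Then
\[
\int_0^Taw'^2\ge\tau s\,\nu(E),\qquad\text{where }E=\{y\in(0,2):m(y)\le(1-\eta)\varphi(y)\}.
\]
\end{lemma}

\begin{proof}
Suppose first that $s\ge\frac12$. Since $w(0)=0$, Hardy's inequality gives
\[
\int_0^Taw'^2\ge s^2\int_0^Ta\,\frac{w^2}{y^2}\ge\frac{\eta^2}{16}\int_Ea\varphi^2=\frac{\eta^2}{16}\,s\,\nu(E).
\]

Now let $s<\frac12$. Then $\varphi'/\varphi=-K_{1-s}/K_s\le-1$, so $\varphi(Y)\le\frac\eta2\varphi(2)$. Put $v=(-w-\frac\eta2\varphi(2))_+$. Since $m\ge0$, we have $-w\le\varphi$, and therefore $v(Y)=0$. On $E$ we have $v\ge\frac\eta2\varphi$. Hardy's inequality for functions vanishing at the right endpoint gives
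\[
\frac{\eta^2}4\,s\,\nu(E)\le\int_0^Yav^2\le\frac1{(1-s)^2}\int_0^Yy^2av'^2\le4Y^2\int_0^Taw'^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{cylinder}]
Take $\eta,\beta,\delta_0$ from Lemma~\ref{slice} and $Y,\tau$ from Lemma~\ref{hardy}. Put $\delta=\min\{\delta_0,\tau\beta/2\}$, and let $L\ge\max\{L_0,Y\}$. Suppose that $(1+\delta)n>\rho|Q|$.

Normalise $\|f_j\|=1$, and define
\[
m_j(y)=\|U_j(\cdot,y)\|,\quad w_j=m_j-\varphi,\quad v_j=\frac{U_j(\cdot,y)}{\varphi(y)},\quad z_j=\frac{m_j}{\varphi}.
\]
We have $|m_j'|\le\|\partial_yU_j\|$, and $m_j(T)\le1+t(T)^{1/2}$ by \eqref{trace}. Lemma~\ref{linear} with $\mu=1$ yields
\[
1\ge\E_T(U_j)\ge1-R(T)+\int_0^Taw_j'^2+s\int_0^T\big(1-2z_j+\|\nabla_xv_j\|^2\big)\,d\nu ,
\]
where $R(T)=2|a\varphi'|(T)\,(1+t(T)^{1/2})$.

We bound the first integral by Lemma~\ref{hardy} and sum over $j$. For almost every $y$, the functions $v_j$ satisfy the assumptions of Lemma~\ref{slice}. We apply that lemma with our $\tau$ when $y<2$, and with $\tau=0$ when $y>2$. Using \eqref{mass}, we obtain
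\[
nR(T)\ge sn\big(\tau\beta\,\nu((0,2))-\delta\big)\ge\tfrac13sn\tau\beta .
\]
Since $K_{1-s}$ decays exponentially, $R(T)\to0$ as $T\to\infty$. This is a contradiction if $L$ is large enough.
\end{proof}

We now pass from cubes to a general semiclassical estimate. Let $p=d/(2s)$, and note that $p>1$.

\begin{proposition}\label{count}
Let $0\le W\in L^p(\R^d)$. For $h>0$, let $n(h)$ be the supremum of the cardinalities of separated families such that
\begin{equation}\label{low}
h^{2s}\E(U_j)\le\int Wf_j^2\qquad\text{for all }j .
\end{equation}
Then, with $\delta$ as in Proposition~\ref{cylinder},
\[
\limsup_{h\to0}h^dn(h)\le\frac{\rho}{1+\delta}\int W^p .
\]
\end{proposition}

\begin{proof}
Let $U\in\HH$ have trace $f$, and let $0\le P\in L^p(\R^d)$. The fractional Sobolev inequality and H\"older's inequality give
\begin{equation}\label{sobolev}
\int Pf^2\le S\,\|P\one_{\{f\ne0\}}\|_{L^p}\,\E(U),\qquad S=S(d,s).
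\end{equation}
Fix $\epsilon\in(0,\frac12)$. Choose a continuous, compactly supported $W_0\ge0$ such that $W_1=|W-W_0|$ has $\|W_1\|_{L^p}\le\epsilon^2$. Given a separated family satisfying \eqref{low}, call $U_j$ \emph{exceptional} if $\int W_1f_j^2\ge\epsilon h^{2s}\E(U_j)$. Call the other members \emph{bulk} functions.

\emph{Step 1.} If $U_j$ is exceptional, then \eqref{sobolev} gives
\[
\int_{\{f_j\ne0\}}W_1^p\ge(\epsilon/S)^ph^d .
\]
The sets $\{f_j\ne0\}$ are disjoint up to null sets. So there are at most $(S\epsilon)^ph^{-d}$ exceptional functions.

\emph{Step 2.} Take a fine grid and enlarge its cubes slightly. This produces finitely many open cubes $Q_i$, functions $\chi_i\in C_c^\infty(Q_i)$ and numbers $M_i>0$ such that
\[
\sum\chi_i^2\le1,\qquad W_0\le\sum M_i\chi_i^2,\qquad\sum M_i^p|Q_i|\le\int W_0^p+\epsilon .
\]
Let $B$ be a ball containing all the $Q_i$. By \eqref{trace} and \eqref{sobolev}, we have $\|U(\cdot,y)\|^2_{L^2(B)}\le C\E(U)$ for all $U\in\HH$ and $y\le1$. Consequently, for $y_0\le1$,
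\[
\sum_i\E_{y_0}(\chi_iU)\le(1+\epsilon)\E(U)+C'\E(U)\int_0^{y_0}a ,
\]
where $C'$ does not depend on $U$, $y_0$ or $h$. Fix $y_0$ so small that the right-hand side is at most $(1+2\epsilon)\E(U)$.

\emph{Step 3.} A bulk function satisfies $(1-\epsilon)h^{2s}\E(U_j)\le\int W_0f_j^2$. Hence
\[
\sum_i\E_{y_0}(\chi_iU_j)\le\sum_i\Lambda_i\|\chi_if_j\|^2,\qquad\Lambda_i=\frac{1+2\epsilon}{1-\epsilon}\,M_ih^{-2s},
\]
and the right-hand side is positive. So there is an index $i$ with $\chi_if_j\ne0$ and $\E_{y_0}(\chi_iU_j)\le\Lambda_i\|\chi_if_j\|^2$. We assign $U_j$ to one such index.

The functions $\chi_iU_j$ assigned to a fixed $i$ form a separated family. For $c>0$ we have the scaling rule
\begin{equation}\label{scale}
\E_{cT}\big(U(\cdot/c)\big)=c^{d-2s}\E_T(U).
\end{equation}
After dilation by $c=\Lambda_i^{1/2s}$, this family satisfies the assumptions of Proposition~\ref{cylinder} on the cube $cQ_i$ with $T=cy_0$, provided that $h$ is small. It therefore has at most $\rho\Lambda_i^p|Q_i|/(1+\delta)$ members. Summing over $i$ and adding the exceptional functions, we get
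\[
\limsup_{h\to0}h^dn(h)\le(S\epsilon)^p+\frac\rho{1+\delta}\Big(\frac{1+2\epsilon}{1-\epsilon}\Big)^p\Big(\int W_0^p+\epsilon\Big).
\]
Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Extend $V$ by zero and fix $\alpha>0$. For $\lambda_k\ge1/\alpha$ we have $\lambda_k-V\le\lambda_k(1+\alpha|V|)$. By Proposition~\ref{parts}, the restrictions of $U$ to its nodal domains satisfy \eqref{low} with $W=\one_\Omega+\alpha|V|$ and $h=\lambda_k^{-1/2s}$. Applying Proposition~\ref{count} and letting $\alpha\to0$, we find
\begin{equation}\label{upper}
\limsup_{k\to\infty}\frac{N_k}{\lambda_k^p}\le\frac{\rho|\Omega|}{1+\delta}.
\end{equation}

Next, $V$ is the sum of a bounded function and a function of arbitrarily small $L^p$ norm. So the Sobolev inequality gives $\int|V|f^2\le\alpha\q(f)+C_\alpha\|f\|^2$. By Proposition~\ref{compare} and the min-max principle,
\[
\lambda_k\le(1+\alpha)\mu_k(\Omega)^s+C_\alpha .
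\]
The Weyl law for the Dirichlet Laplacian is
\begin{equation}\label{weyl}
\lim_{k\to\infty}\frac{\mu_k(\Omega)^{d/2}}k=\frac{(2\pi)^d}{\omega_d|\Omega|}.
\end{equation}
Letting $\alpha\to0$ again, we get $\limsup\lambda_k^p/k\le(2\pi)^d/(\omega_d|\Omega|)$. Together with \eqref{upper}, this proves the theorem with $\epsilon(d)=\gamma(d)\,\delta/(1+\delta)$.
\end{proof}

Proposition~\ref{count} applies equally well to operators on the whole space.

\begin{theorem}\label{confining}
Let $\Omega=\R^d$ with $d\ge2$, and let $V\in L^\infty_{\rm loc}(\R^d)$ be real-valued. Suppose that $V(x)/V_0(x)\to1$ as $|x|\to\infty$, where $V_0$ is continuous, positive away from the origin, and homogeneous of degree $\kappa>0$. Then \eqref{bound} holds for $(-\Delta)^s+V$, with the same $\epsilon(d)$.
\end{theorem}

\begin{proof}
The form domain is now $\{f\in H^s(\R^d):\int|V|f^2<\infty\}$, and Proposition~\ref{parts} holds with the same proof. For $0<\alpha<1$ there is $C$ such that
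\[
(1-\alpha)V_0-C\le V\le(1+\alpha)V_0+C .
\]

First put $\Lambda=\lambda_k+C$ and $R=\Lambda^{1/\kappa}$. By \eqref{scale}, the functions $U_j(R\,\cdot)$ satisfy \eqref{low} with $W=(1-(1-\alpha)V_0)_+$ and $h=R^{-1}\Lambda^{-1/2s}$. Applying Proposition~\ref{count} and letting $\alpha\to0$, we obtain
\[
\limsup_{k\to\infty}\frac{N_k}{\lambda_k^{p+d/\kappa}}\le\frac\rho{1+\delta}\int(1-V_0)_+^p .
\]

Now put $\Lambda=\lambda_k-C$ and $R=\Lambda^{1/\kappa}$. Take finitely many disjoint open cubes $Q_i$ and numbers $M_i>0$ with $(1+\alpha)V_0\le1-M_i$ on $Q_i$. Consider the span of the Dirichlet eigenfunctions of the cubes $RQ_i$ whose eigenvalues $\sigma$ satisfy $\sigma^s<\Lambda M_i$. By Proposition~\ref{compare}, every nonzero $f$ in this span has $\q(f)+\int Vf^2<\lambda_k\|f\|^2$. So its dimension is less than $k$, and the Weyl law for cubes gives
\[
\liminf_{k\to\infty}\frac k{\lambda_k^{p+d/\kappa}}\ge\frac{\omega_d}{(2\pi)^d}\sum M_i^p|Q_i| .
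\]
By the choice of $\alpha$ and the cubes, the sum can be made arbitrarily close to $\int(1-V_0)_+^p$. Dividing the two estimates completes the proof.
\end{proof}

\section{Pleijel's theorem for general weights}\label{sec:general}

In this section $a$ is an arbitrary weight, $V=0$, and $\Omega$ is as in Theorem~\ref{general}. The spectrum is discrete because $\psi(\mu)\to\infty$. Write $\mu_k=\mu_k(\Omega)$.

Consider $n$ nodal domains of the extension of an eigenfunction with eigenvalue $\lambda_k$. By Propositions~\ref{parts} and~\ref{compare}, after normalisation they give a separated family with
\begin{equation}\label{family}
\|f_j\|=1,\qquad f_j=0\text{ outside }\Omega,\qquad\E(U_j)=\lambda_k\le\psi(\mu_k).
\end{equation}
The function $\psi$ may grow very slowly, so we can no longer afford to multiply the energy by $1+\epsilon$. We therefore do not cut off the functions $U_j$. Instead we measure them only above $\Omega$, setting
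\[
m_j(y)=\|U_j(\cdot,y)\|_{L^2(\Omega)} .
\]
Then $m_j(0)=1$ and $|m_j'|\le\|\partial_yU_j\|_{L^2(\Omega)}$. On each slice we will use the following consequence of completing the square: for non-negative numbers $m,r,P$,
\begin{equation}\label{square}
m^2\le rP\quad\Longrightarrow\quad\mu\varphi^2-2\mu\varphi m+P\ge\mu\varphi^2(1-\mu r).
\end{equation}

In the plane we also need to know that $\varphi_\mu$ concentrates near $y=0$.

\begin{lemma}\label{decay}
For each weight $a$ and each $y_0>0$ there is $c>0$ such that, for all large $\mu$,
\[
|a\varphi_\mu'|(y_0)\le e^{-c\sqrt\mu}\qquad\text{and}\qquad\mu\int_0^{y_0}a\varphi_\mu^2\ge\frac c\mu .
\]
\end{lemma}

We postpone the proof of the lemma and first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{general}]
Fix $\epsilon\in(0,1)$. Since $|\partial\Omega|=0$, there is a bounded open set $\Omega'\supset\overline\Omega$ with $|\Omega'|\le(1+\epsilon)|\Omega|$. Choose $\chi\in C_c^\infty(\Omega')$ with $0\le\chi\le1$ and $\chi=1$ on $\Omega$.

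For almost every $y$, the functions $v_j=U_j(\cdot,y)$ belong to $H^1(\R^d)$. Put $\alpha_j=|\{v_j\ne0\}\cap\Omega'|$. Then $\sum\alpha_j\le|\Omega'|$, and the Faber--Krahn inequality gives
\begin{equation}\label{FKchi}
m_j^2\le\|\chi v_j\|^2\le(\rho\alpha_j)^{2/d}\,\|\nabla(\chi v_j)\|^2 .
\end{equation}

\emph{Case $d\ge3$.} By the Sobolev inequality,
\begin{equation}\label{sob2}
\|v_j\|^2_{L^2(\Omega')}\le C\alpha_j^{2/d}\|\nabla v_j\|^2 .
\end{equation}
Hence $\|\nabla(\chi v_j)\|\le(1+C'\alpha_j^{1/d})\|\nabla v_j\|$. Choose $\alpha_0>0$ with $(1+C'\alpha_0^{1/d})^2\le1+\epsilon$. Then $m_j^2\le r_j\|\nabla v_j\|^2$, where
\[
r_j=\begin{cases}(1+\epsilon)(\rho\alpha_j)^{2/d}&\text{if }\alpha_j\le\alpha_0,\\
C|\Omega'|^{2/d}&\text{if }\alpha_j>\alpha_0.\end{cases}
\]
The second case occurs for at most $|\Omega'|/\alpha_0$ indices. By H\"older's inequality,
\[
\sum_jr_j\le(1+\epsilon)^2\,n^{1-2/d}(\rho|\Omega|)^{2/d}+C'' .
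\]
None of these constants depends on $a$ or $y$. Since $1-2/d>0$, there is $n_0=n_0(\Omega,\epsilon)$ such that, for $n\ge n_0$,
\[
\sum_jr_j\le\frac n\mu,\qquad\text{where}\quad\mu=(1+\epsilon)^{-3}\Big(\frac n{\rho|\Omega|}\Big)^{2/d}.
\]

By \eqref{sob2} we have $\int_0^\infty am_j^2<\infty$, so Lemma~\ref{linear} applies with $T=\infty$. Together with \eqref{square}, it gives
\begin{align*}
\sum_j\E(U_j)&\ge n\psi(\mu)+\int_0^\infty a\sum_j\big(\mu\varphi_\mu^2-2\mu\varphi_\mu m_j+\|\nabla v_j\|^2\big)\,dy\\
&\ge n\psi(\mu)+\mu\int_0^\infty a\varphi_\mu^2\Big(n-\mu\sum_jr_j\Big)dy\ \ge\ n\psi(\mu).
\end{align*}
As $\psi$ is strictly increasing, \eqref{family} forces $\mu\le\mu_k$. We conclude that, for every weight $a$ and every $k$,
\[
N_k^a\le\max\big\{n_0,\ (1+\epsilon)^{3d/2}\rho|\Omega|\,\mu_k^{d/2}\big\}.
\]
By \eqref{weyl}, this proves (ii), and hence (i) for $d\ge3$.

\emph{Case $d=2$.} Here we replace \eqref{sob2} by the vertical energy outside $\Omega$, which has not been used so far. Let $b=\|\nabla\chi\|_\infty^2/\epsilon$ and
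\[
P_j=\|\nabla v_j\|^2+b\,\|v_j\|^2_{L^2(\R^2\setminus\Omega)} .
\]
Since $\nabla\chi=0$ on $\Omega$, we have $\|\nabla(\chi v_j)\|^2\le(1+\epsilon)P_j$. So \eqref{FKchi} gives $m_j^2\le r_jP_j$ with
\[
r_j=(1+\epsilon)\rho\alpha_j,\qquad\sum_jr_j\le(1+\epsilon)^2\rho|\Omega| .
\]
Choose $y_0>0$ so small that $b\,t(y_0)\int_0^{y_0}a\le1$. Since $f_j$ vanishes outside $\Omega$, inequality \eqref{trace} implies
\[
b\int_0^{y_0}a\,\|v_j\|^2_{L^2(\R^2\setminus\Omega)}\le\int_0^{y_0}a\,\|\partial_yU_j\|^2_{L^2(\R^2\setminus\Omega)} .
\]
Therefore $\E(U_j)\ge\int_0^{y_0}a\,(m_j'^2+P_j)$.

Let $\mu=\mu_k$, and suppose that $n\ge(1+\epsilon)^3\rho|\Omega|\mu$. Then $n-\mu\sum r_j\ge\epsilon n/2$. Also $m_j(y_0)\le1+(t(y_0)\psi(\mu))^{1/2}$ by \eqref{trace} and \eqref{family}. We apply Lemma~\ref{linear} with $T=y_0$, use \eqref{square}, and average over $j$. In view of \eqref{family}, the result is
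\[
\psi(\mu)\ge\psi(\mu)-2|a\varphi_\mu'|(y_0)\Big(1+\sqrt{t(y_0)\psi(\mu)}\Big)+\frac\epsilon2\,\mu\int_0^{y_0}a\varphi_\mu^2 .
\]
For $\mu\ge1$, definition \eqref{psi} gives $\psi(\mu)\le\mu\psi(1)$. So Lemma~\ref{decay} shows that this inequality is false for large $k$. Thus $N_k^a\le(1+\epsilon)^3\rho|\Omega|\mu_k$ for large $k$, and (i) follows from \eqref{weyl}.
\end{proof}

\subsection{Proof of Lemma \ref{decay}}
Let $\mu\ge2$, and let $G$ be as in \eqref{tail}. Then
\[
G=-a\varphi_\mu\varphi_\mu'\le\frac{a(\varphi_\mu'^2+\mu\varphi_\mu^2)}{2\sqrt\mu}=-\frac{G'}{2\sqrt\mu}.
\]
Since $G(0)=\psi(\mu)\le\mu\psi(1)$, it follows that
\begin{equation}\label{agmon}
G(y)\le\mu\psi(1)\,e^{-2\sqrt\mu\,y}.
\end{equation}
The function $a\varphi_\mu'$ is negative and increasing. Hence
\[
|a\varphi_\mu'|^2(y_0)\,\big(t(y_0)-t(y_0/2)\big)\le\int_{y_0/2}^{y_0}a\varphi_\mu'^2\le G(y_0/2),
\]
and the first estimate follows from \eqref{agmon}.

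For the second, apply \eqref{EL} with $T=\infty$ twice: to $\varphi_\mu$ with $g=\varphi_1$, and to $\varphi_1$ with $g=\varphi_\mu$. Subtracting, we get
\[
(\mu-1)\int_0^\infty a\varphi_\mu\varphi_1=\psi(\mu)-\psi(1)\ge\psi(2)-\psi(1)>0 .
\]
By the Cauchy--Schwarz inequality, $\mu\int_0^\infty a\varphi_\mu^2\ge c'/\mu$ for some $c'>0$. The part of this quantity coming from $y>y_0$ is at most $G(y_0)$, which is exponentially small by \eqref{agmon}. \qed

\end{document}
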